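\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lip}{{\mathrm{Lip}}_0}
\newcommand{\SNA}{\operatorname{SNA}}
\newcommand{\DA}{\operatorname{DA}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Strong and directional norm attainment for Lipschitz maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the density of norm attaining Lipschitz maps. We prove that if the strongly norm attaining real Lipschitz functions on a complete metric space $M$ are dense, then so are the strongly norm attaining Lipschitz maps from $M$ into every Banach space. This happens exactly when the non-local functions are dense and, for separable $M$, exactly when $\F(M)$ has Lindenstrauss' property A. We also characterize the Banach spaces on which the directionally norm attaining Lipschitz functions are dense. This density fails on $c_0$, $L_1[0,1]$ and $C[0,1]$, and it holds for all equivalent norms if, and only if, the space has the Radon--Nikod\'ym property.
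\end{abstract}

\subjclass[2020]{Primary 46B04; Secondary 26A16, 46B20, 46B22}
\keywords{Lipschitz maps; norm attainment; Lipschitz-free spaces; curve fragments}

\maketitle

\section{Introduction}

Let $M$ be a complete pointed metric space and $Y$ a Banach space. A map $F\in\Lip(M,Y)$ \emph{strongly attains its norm} if there are $x\neq y$ in $M$ with
$$\|F(x)-F(y)\|=\|F\|\,d(x,y),$$
where $\|F\|$ is the Lipschitz constant. The set of such maps is denoted by $\SNA(M,Y)$. The problem of deciding for which pairs $(M,Y)$ this set is norm dense goes back to Godefroy's survey \cite{god}. In contrast with the Bishop--Phelps theorem, density can fail already for $Y=\R$. It fails for $[0,1]$ \cite{kms}, for length spaces \cite{ccgmr} and for the Euclidean circle \cite{cgmr}.

The following two results are the main general ones in each direction. Here $\F(M)$ is the Lipschitz-free space over $M$.

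\begin{theorem}[\cite{gppr,agpp}]
If $M$ is purely $1$-unrectifiable or, equivalently, if $\F(M)$ has the Radon--Nikod\'ym property, then $\SNA(M,Y)$ is dense for every $Y$.
\end{theorem}

\begin{theorem}[\cite{cgmr}]\label{theo:cgmr}
\leavevmode
\begin{enumerate}
\item If $M$ is compact and contains no isometric copy of $[0,1]$, and $\SNA(M,Y)$ is dense, then $\SNA(M,Y)$ contains a dense open set.
\item If $M$ is boundedly compact and $\SNA(M,\R)$ is dense, then $B_{\F(M)}$ is the closed convex hull of its strongly exposed points.
\end{enumerate}
\end{theorem}

The first theorem has no converse, since there are spaces containing $[0,1]$ for which density holds for every $Y$ \cite{cgmr}. These works, together with \cite{cm,jmr}, leave a basic question open:
\begin{quote}
\emph{Does the density of $\SNA(M,\R)$ imply the density of $\SNA(M,Y)$ for every Banach space $Y$?}
\end{quote}
As far as we know, a positive answer was available only for special range spaces. These include spaces with property quasi-$\beta$ \cite{cm} and, under additional assumptions on $M$, spaces satisfying the discreteness conditions of \cite{jmr}. The linear analogue is false: norm attaining functionals are always dense, while many spaces $X$ fail \emph{property A}, that is, the density of the norm attaining operators from $X$ into every Banach space \cite{lin}.

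A second question concerns a Banach space $X$ as domain. Since $\SNA(X,\R)$ is never dense, Kadets, Mart\'in and Soloviova \cite{kms} introduced a weaker notion. A function $g\in\Lip(X)$ \emph{attains its norm directionally} if there are $x_n\ne y_n$ such that
$$\frac{g(x_n)-g(y_n)}{\|x_n-y_n\|}\to\|g\|\qquad\text{and}\qquad \frac{x_n-y_n}{\|x_n-y_n\|}\ \text{ converges in norm}.$$
They proved that the set $\DA(X)$ of such functions is dense when $X$ is uniformly convex. Whether it is dense for every $X$ was left open (see also \cite{ccm}).

In this paper we answer the first question positively and the second negatively. The method comes from the work of Jung and Rueda Zoca on Daugavet points and $\Delta$-points \cite{jr}. They treat local and non-local functions separately. They find short molecules by differentiating along curves that connect two points. They also use that a Lipschitz function can be redefined on a very short pair without being disturbed at large scale. We run this scheme for the pseudometric $\|F(x)-F(y)\|$ of a vector-valued map. If locality survives all small perturbations, then almost norming pairs are almost connectable. Small scale modifications along the connecting curves then produce a single real function which carries the same obstruction as $F$.

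The paper is organized as follows. In Section \ref{sect:notation} we fix the notation and construct this real function (Theorem \ref{theo:key}). Section \ref{sect:strong} contains the main result, Theorem \ref{theo:main}: the density of $\SNA(M,Y)$ does not depend on $Y\neq\{0\}$, and it is equivalent to the density of the non-local functions. As a consequence we remove the hypothesis on segments from Theorem \ref{theo:cgmr}(1) and the compactness hypothesis from Theorem \ref{theo:cgmr}(2). In Section \ref{sect:direct} we show that $\DA(X)$ is dense exactly when a variational principle holds for the seminorms on $X$ (Theorem \ref{theo:direct}). This gives the counterexamples and a characterization of the Radon--Nikod\'ym property.

\section{Notation and preliminary results}\label{sect:notation}

All Banach spaces are real and nonzero, and $(M,d)$ is a complete pointed metric space with at least two points. We write $\Lip(M)=\Lip(M,\R)$, and we regard any real Lipschitz function as an element of $\Lip(M)$ by subtracting its value at the base point. The space $\F(M)$ is the closed span of the evaluations $\delta_x$ in $\Lip(M)^*$. Its dual is $\Lip(M)$, and its unit ball is the closed convex hull of the \emph{molecules} $m_{x,y}=(\delta_x-\delta_y)/d(x,y)$. Linearization identifies $\Lip(M,Y)$ with the space of operators from $\F(M)$ to $Y$. We refer to \cite{weaver} for these facts and for McShane's extension theorem.

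A pseudometric $q$ on $M$ is \emph{Lipschitz} if $q\le Cd$ for some $C$. For such $q$ and $h\in\Lip(M)$ put
$$s_{q,h}(x,y):=\frac{q(x,y)+h(x)-h(y)}{d(x,y)},\qquad N(q,h):=\sup_{x\ne y}s_{q,h}(x,y).$$
Exchanging $x$ and $y$ shows that $N(q,h)\ge\sup q/d\geq0$.

\begin{definition}
The pair $(q,h)$ is \emph{local} if there are $u_n\ne v_n$ with $d(u_n,v_n)\to0$ and $s_{q,h}(u_n,v_n)\to N(q,h)$. A map $F\in \Lip(M,Y)$ is \emph{local} if $(q_F,0)$ is local, where $q_F(x,y):=\|F(x)-F(y)\|$.
\end{definition}

A real function $h$ is local if, and only if, $(0,h)$ is local; this is the notion used in \cite{ikw,jr}. Non-locality is an open condition on $h$, and also on $F$.

A \emph{fragment} in $S\subseteq M$ is a $1$-Lipschitz map $\gamma:E\to S$, where $E\subseteq\R$ is compact and nonempty. Let $I$ be the smallest interval containing $E$. We call the components of $I\setminus E$ \emph{gaps}, and we write $|\cdot|$ for Lebesgue measure. For a Lipschitz function $h$, let $h_\gamma:I\to\R$ be the extension of $h\circ\gamma$ which is affine on each gap. For a Lipschitz pseudometric $q$, the limit
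$$q_\gamma(t):=\lim_{E\ni s\to t}\frac{q(\gamma(s),\gamma(t))}{|s-t|}$$
exists for almost every $t\in E$. Indeed, after mapping $(M,q)$ isometrically into a Banach space and extending affinely over the gaps, this is the metric derivative of a Lipschitz curve \cite[Section 4.1]{at}. Restricting $\gamma$ to a compact subset of $E$ changes neither $h'_\gamma$ nor $q_\gamma$ almost everywhere on that subset. From the definitions,
\begin{equation}\label{eq:speed}
d_\gamma\le1\quad\text{and}\quad q_\gamma+h_\gamma'\le N(q,h)\,d_\gamma\qquad\text{a.e. on }E.
\end{equation}

For the rest of this section we fix a Lipschitz pseudometric $q$ and put
\begin{equation}\label{eq:rho}
\rho(x,y):=q(x,y)+\omega(d(x,y)),\qquad\text{where }\ \omega(r):=\frac r{1+r}.
\end{equation}
Then $\rho$ is a Lipschitz metric and $\rho_\gamma=q_\gamma+d_\gamma$ a.e. Let $K$ be the set of all functions $f:M\to\R$ which are $1$-Lipschitz for $\rho$, with the complete metric $\min\{1,\sup|f_1-f_2|\}$. Every $f\in K$ satisfies $|f_\gamma'|\le\rho_\gamma$ a.e. on $E$. We say that $\gamma$ is \emph{$f$-tight} if equality holds a.e. on $E$.

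The first lemma says that tightness is typical. Its proof uses Kirchheim's method of continuity points \cite{kir}; related results on typical Lipschitz maps can be found in \cite{bt}. The perturbation is a version, for many points at once, of the one in the proof of \cite[Theorem 2.6]{jr}.

\begin{lemma}\label{lemma:baire}
Let $A\subseteq M$ be closed and nonempty, let $f_0\in K$ and put $K_A:=\{f\in K: f=f_0\text{ on }A\}$. If $\gamma$ is a fragment in $M\setminus A$, then $\gamma$ is $f$-tight for all $f$ in a residual subset of $K_A$.
\end{lemma}

\begin{proof}
Extend $f_\gamma$ by constants outside $I$. The map $f\mapsto f_\gamma'$ from $K_A$ to $L_1(I)$ is the pointwise limit of the continuous maps $f\mapsto n(f_\gamma(\cdot+1/n)-f_\gamma)$. Hence its points of continuity form a residual set. Let $f$ be one of them, and suppose that $\gamma$ is not $f$-tight.

Consider the extreme extensions
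$$f^+(z):=\inf_{a\in A}\big(f(a)+\rho(a,z)\big),\qquad f^-(z):=\sup_{a\in A}\big(f(a)-\rho(a,z)\big).$$
They belong to $K_A$ and $f^-\le f\le f^+$. If $r:=d(z,A)>0$, then
$$f^+(z)-f^-(z)\ge\inf_{a,a'\in A}\big(\rho(a,z)+\rho(z,a')-\rho(a,a')\big)\ge2\omega(r)-\omega(2r)>0,$$
because $\omega(r_1)+\omega(r_2)-\omega(r_1+r_2)$ increases in each variable. Changing the signs of $f$ and $f_0$ if necessary, we may therefore assume that $|f_\gamma'|<\rho_\gamma$ and $f\circ\gamma<f^+\circ\gamma$ hold simultaneously on a subset of $E$ of positive measure. By a countable decomposition of this subset, there are $b>0$ and a compact set $H\subseteq E$ with $|H|>0$ such that, for all $s,t\in H$,
$$\rho(\gamma(s),\gamma(t))-|f(\gamma(s))-f(\gamma(t))|\ge b|s-t|,\qquad f^+(\gamma(t))-f(\gamma(t))\ge b.$$

Given $0<\tau<\min\{b,|I|\}$, let $\Pi$ be a maximal $\tau$-separated subset of $H$ and define
$$f_\tau:=\min\Big\{f+\tau,\ f^+,\ \min_{s\in\Pi}\big(f(\gamma(s))+\rho(\gamma(s),\cdot)\big)\Big\}.$$
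Then $f_\tau\in K_A$ and $f\le f_\tau\le f+\tau$. The function $\varphi:=(f_\tau-f)_\gamma$ vanishes on $\Pi$, and $\varphi(t)\ge\min\{\tau,b\dist(t,\Pi)\}$ for $t\in H$.

Put $\beta:=|H|/(8|I|)$. As $\Pi$ has at most $2|I|/\tau$ points, the points within distance $\beta\tau$ of $\Pi$ form a set of measure at most $|H|/2$. On the other hand, every $t\in H$ is within distance $\tau$ of $\Pi$, so $\varphi(t)\le\int_{I\cap[t-\tau,t+\tau]}|\varphi'|$. Consequently
$$\frac{|H|}2\,\tau\min\{1,b\beta\}\le\int_H\varphi\le2\tau\|\varphi'\|_{L_1(I)}.$$
Thus $\|\varphi'\|_{L_1(I)}$ stays bounded away from zero as $\tau\to0$, although $f_\tau\to f$ in $K_A$. This contradicts the choice of $f$.
\end{proof}

One cannot expect all fragments to be tight for the same function. The following property will be enough.

\begin{definition}
A function $f\in K$ is \emph{saturated} on a Borel set $S\subseteq M$ if the following holds for all $h\in\Lip(M)$ and $a\in\R$. If $\rho_\gamma+h'_\gamma\le a$ a.e. on $E$ for every $f$-tight fragment in $S$, then the same is true for every fragment in $S$.
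\end{definition}

This property depends only on $f|_S$. If $f$ is saturated on $S_1$ and on $S_2$, then it is saturated on $S_1\cup S_2$. Indeed, up to a null set, the domain of a fragment in $S_1\cup S_2$ is a countable union of compact sets, each mapped into $S_1$ or into $S_2$.

If $|E|>0$, define the \emph{mean} of $\gamma$ to be $(\mu_\gamma,a_\gamma)\in\F(M)\oplus\R$, where
$$\langle h,\mu_\gamma\rangle=\frac1{|E|}\int_Eh_\gamma',\qquad a_\gamma=\frac1{|E|}\int_E\rho_\gamma .$$
The element $\mu_\gamma$ lies in the closed span of $\{\delta_z:z\in\gamma(E)\}$. To see this, write $\int_E h'_\gamma$ as the increment of $h_\gamma$ over $I$ minus the sum of its increments over the gaps; the corresponding series in $\F(M)$ converges absolutely.

Passing to compact subsets of $E$, we see that $\rho_\gamma+h'_\gamma\le a$ a.e. for all fragments in $S$ if, and only if, $\langle h,\mu_\gamma\rangle+a_\gamma\le a$ for all means of fragments in $S$. The latter is a closed condition on the mean.

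\begin{lemma}\label{lemma:saturated}
Let $A,B\subseteq M$ be closed, with $A\neq\emptyset$, and let $f_0\in K$. Then there is $f\in K$ which agrees with $f_0$ on $A$ and is saturated on $B\setminus A$.
\end{lemma}

\begin{proof}
We use induction on the density character of $B$. If $B$ is separable, the means of the fragments in $B\setminus A$ form a separable set. Choose countably many such fragments whose means are dense in it. By Lemma \ref{lemma:baire} they are all $f$-tight for some $f\in K_A$, and this $f$ is saturated on $B\setminus A$.

Now let $\{z_\beta:\beta<\lambda\}$ be dense in $B$, where $\lambda$ is an uncountable cardinal, and assume the lemma for all smaller density characters. We define increasing sets $D_\beta\subseteq B$, for $\beta\le\lambda$, starting from $D_0=\emptyset$ and taking unions at limit ordinals. To obtain $D_{\beta+1}$, first add $z_\beta$ to $D_\beta$. Then consider all triples $(\nu,a,n)$, where $\nu$ is a rational combination of evaluations at points of $D_\beta$, $a\in\mathbb Q$ and $n\in\mathbb N$. Whenever some fragment in $B\setminus A$ has its mean within $1/n$ of $(\nu,a)$, choose one and add a countable dense subset of its image.

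Put $B_\beta:=\overline{D_\beta}$. Then $B_\lambda=B$, and $D_\beta$ has cardinality at most $\max\{|\beta|,\aleph_0\}$. By construction, if $\alpha\le\lambda$ is a limit ordinal, then every mean of a fragment in $B_\alpha\setminus A$ is a limit of means of fragments lying in the sets $B_\beta\setminus A$ with $\beta<\alpha$.

We construct $f_\alpha\in K$, saturated on $B_\alpha\setminus A$, such that $f_\alpha=f_\beta$ on $A\cup B_\beta$ for $\beta<\alpha$. To get $f_{\beta+1}$, apply the induction hypothesis to $f_\beta$ and the sets $A\cup B_\beta$ and $B_{\beta+1}$. The resulting function is saturated on $B_\beta\setminus A$ and on $B_{\beta+1}\setminus(A\cup B_\beta)$, hence on their union.

For a limit ordinal $\alpha$, let $f_\alpha$ be a McShane extension, with respect to $\rho$, of the function already determined on $A\cup\bigcup_{\beta<\alpha}B_\beta$. It is saturated on each $B_\beta\setminus A$ with $\beta<\alpha$. By the approximation of means, it is saturated on $B_\alpha\setminus A$. Finally take $f:=f_\lambda$.
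\end{proof}

We close the section with the result on which both applications rest. Its model is the function of \cite{kms} whose derivative is the indicator of a fat Cantor set: a small perturbation cannot compensate for the places where the derivative drops.

\begin{theorem}\label{theo:key}
Let $\rho$ be as in \eqref{eq:rho}, let $h_0\in\Lip(M)$ and let $\eps>0$. There are $\kappa>0$ and a nonempty open set $V\subseteq\Lip(M)$ with the following property. For every $g\in V$ there is $h\in\Lip(M)$ with $\|h-h_0\|<\eps$ such that
\begin{enumerate}
\item $g(x)-g(y)\le\kappa\big(\rho(x,y)+h(x)-h(y)\big)$ for all $x,y\in M$;
\item $\kappa(\rho_\gamma+h_\gamma')\le\|g\|$ a.e. on $E$, for every fragment $\gamma:E\to M$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $N:=N(\rho,h_0)>0$ and choose $C$ with $\rho\le Cd$. Take $0<\theta<\frac12\min\{1,N\}$ so small that $2\theta(C+\|h_0\|+1)<\eps$, and put $\kappa:=1-\theta$. Pick $x_0\ne y_0$ with $s_{\rho,h_0}(x_0,y_0)>N-\theta$.

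Apply Lemma \ref{lemma:saturated} with $A=\{x_0,y_0\}$, $B=M$ and $f_0=\rho(\cdot,y_0)$. We obtain $f\in K$, saturated on $M\setminus A$, with $f(x_0)-f(y_0)=\rho(x_0,y_0)$. Fragments in $A$ are locally constant, hence $f$-tight. So $f$ is saturated on $M$.

Let $V$ be the open ball with center $f+h_0$ and radius $\theta/2$. Given $g=f+h_0+k\in V$, put $h:=g/\kappa-f$. Then
$$\|h-h_0\|=\frac{\|\theta(f+h_0)+k\|}{\kappa}<\eps,$$
and (1) holds because $g=\kappa(f+h)$. Evaluating $g$ at $m_{x_0,y_0}$ gives $\|g\|\ge N-\frac32\theta$.

By saturation it suffices to prove (2) when $\gamma$ is $f$-tight. At almost every point where $f_\gamma'=\rho_\gamma$ we have
$$\kappa(\rho_\gamma+h'_\gamma)=g_\gamma'\le\|g\|.$$
At almost every point where $f_\gamma'=-\rho_\gamma$, we use \eqref{eq:speed} and $\rho_\gamma\ge d_\gamma$ to get
\begin{align*}
\kappa(\rho_\gamma+h'_\gamma)&=g_\gamma'+2\kappa\rho_\gamma=\rho_\gamma+(h_0)'_\gamma-2\theta\rho_\gamma+k_\gamma'\\
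&\le(N-2\theta)d_\gamma+\frac\theta2\le N-\frac32\theta\le\|g\|.\qedhere
\end{align*}
\end{proof}

\section{Strong norm attainment}\label{sect:strong}

We first study pairs which remain local under small perturbations. In \cite[Proposition 4.2]{jr}, short molecules are obtained from curves connecting two points. The next lemma goes in the opposite direction, at the price of allowing gaps. Infima over chains were used for similar purposes in \cite{bate,aalmppv}.

\begin{lemma}\label{lemma:connect}
Let $q$ be a Lipschitz pseudometric, $h\in\Lip(M)$ and $\tau>0$. Assume that $(q,h+k)$ is local whenever $\|k\|\le2\tau$. Put $N:=N(q,h)$ and
$$c(x,y):=Nd(x,y)-q(x,y)-h(x)+h(y)\ge0.$$
Then, given $x\ne y$ and $\eta>0$, there is a fragment $\gamma:E\to M$ with $I=[0,\Lambda]$, $\gamma(0)=y$, $\gamma(\Lambda)=x$ and
$$\big(\Lambda-d(x,y)\big)+|I\setminus E|\le\frac{c(x,y)}\tau+\eta.$$
\end{lemma}

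\begin{proof}
By a chain we mean a finite sequence of points in which each link between consecutive points is declared to be a \emph{step} or a \emph{jump}. A step from $v$ to $u$ costs $c(u,v)+\tau d(u,v)$, and a jump costs $2\tau d(u,v)$. The cost of a chain is the sum of the costs of its links.

We claim that, given $r>0$, any step can be replaced by a chain with the same endpoints whose steps are shorter than $r$, with an arbitrarily small increase in cost. Let the step go from $v_0$ to $u_0$. Define $k(z)$ to be the infimum of the costs of the chains from $v_0$ to $z$ whose steps are shorter than $r$. Then $k(v_0)=0$, $\|k\|\le2\tau$, and
$$k(u)-k(v)\le c(u,v)+\tau d(u,v)\qquad\text{whenever }d(u,v)<r.$$
This says that $s_{q,h+k}(u,v)\le N+\tau$ for $0<d(u,v)<r$. As $(q,h+k)$ is local, the same bound holds for all pairs. For the pair $(u_0,v_0)$ it reads $k(u_0)\le c(u_0,v_0)+\tau d(u_0,v_0)$, which proves the claim.

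Let $P_0$ be the single step from $y$ to $x$. Obtain $P_n$ from $P_{n-1}$ by keeping the jumps and applying the claim to every step with $r=1/n$, so that the cost grows by less than $2^{-n}\tau\eta$. Let $\Lambda_n$ be the length of $P_n$ and $J_n$ the total length of its jumps. Both sequences are nondecreasing. Since $c\ge0$, the cost of $P_n$ is at least $\tau(\Lambda_n+J_n)$. Hence the limits $\Lambda$ and $J$ satisfy
$$\Lambda+J\le d(x,y)+\frac{c(x,y)}\tau+\eta.$$

Each vertex $p$ of $P_n$, regarded as a position in the chain, persists in all later chains. The length of the part of $P_m$ which precedes $p$ increases with $m$ to a limit $\sigma(p)\in[0,\Lambda]$, and $d(p,p')\le|\sigma(p)-\sigma(p')|$. Since $M$ is complete, $\sigma(p)\mapsto p$ extends to a fragment $\gamma$ on the closure $E$ of the set of all numbers $\sigma(p)$.

A jump corresponds to an interval of the same length. A step of $P_n$ corresponds to an interval of length at most $1/n+\Lambda-\Lambda_n$, which tends to zero. So every point of $[0,\Lambda]$ outside the intervals of the jumps belongs to $E$, and $|I\setminus E|\le J$.
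\end{proof}

It follows that in this situation $N(q,h)$ can be computed along fragments.

\begin{proposition}\label{prop:fragments}
Under the hypotheses of Lemma \ref{lemma:connect}, let $a\ge0$ be such that $q_\gamma+h'_\gamma\le a$ a.e. on $E$ for every fragment $\gamma$. Then $N(q,h)\le a$.
\end{proposition}

\begin{proof}
Suppose that $a<N$. Given $x\neq y$ and $\eta>0$, take $\gamma$ from Lemma \ref{lemma:connect} and put $w:=q(\cdot,y)+h$. Then $w'_\gamma\le q_\gamma+h'_\gamma\le a$ a.e. on $E$. On the gaps $w_\gamma'\le N$, by the definition of $N$. Integrating over $I$,
$$Nd(x,y)-c(x,y)=w(x)-w(y)\le a\Lambda+N|I\setminus E|\le a\,d(x,y)+N\Big(\frac{c(x,y)}\tau+\eta\Big).$$
Letting $\eta\to0$ gives $(N-a)\,d(x,y)\le(1+N/\tau)\,c(x,y)$ for all $x\ne y$. This is impossible, because $\inf c/d=0$.
\end{proof}

We turn to non-local pairs. When $M$ is compact, a non-local function attains its norm at a strongly exposed molecule \cite[Lemma 3.13]{cgmr}. Without compactness we need a perturbation, for which we use a substitute for the peaking functions of \cite{ikw}. Say that $s_{q,h}$ has a \emph{strong maximum} at $(x_0,y_0)$, where $x_0\ne y_0$, if $s_{q,h}(u_n,v_n)\to N(q,h)$ implies $u_n\to x_0$ and $v_n\to y_0$. In that case $s_{q,h}(x_0,y_0)=N(q,h)$ by continuity.

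\begin{lemma}\label{lemma:nonlocal}
Let $q$ be a Lipschitz pseudometric. If the functions $h$ for which $(q,h)$ is not local are dense in $\Lip(M)$, then so are those for which $s_{q,h}$ has a strong maximum.
\end{lemma}

\begin{proof}
We drop $q$ from the notation. For $\beta>0$, let $O_\beta$ be the set of those $h$ for which there are $x\ne y$ and $\delta>0$ such that
$$s_h(u,v)>N(h)-\delta\quad\Longrightarrow\quad d(u,x)+d(v,y)\le\beta\, d(x,y).$$
This set is open. We show that every non-local $h$ lies in its closure.

For $x\ne y$ and $r:=d(x,y)$, put
$$\varphi(z):=\tfrac12\max\{r-d(z,x),0\}-\tfrac12\max\{r-d(z,y),0\}.$$
Then $\|\varphi\|=\varphi(m_{x,y})=1$ and $|\varphi|\le r/2$. Let $\eps,\delta>0$ and assume that $s_h(x,y)>N(h)-\delta$, so that $N(h+\eps\varphi)>N(h)+\eps-\delta$. Then every pair with $s_{h+\eps\varphi}(u,v)>N(h+\eps\varphi)-\delta$ satisfies
\begin{equation}\label{eq:bump}
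s_h(u,v)>N(h)-2\delta\qquad\text{and}\qquad\varphi(m_{u,v})>1-2\delta/\eps.
\end{equation}

Define
$$L(h):=\sup_{\delta>0}\ \inf\{d(u,v):s_h(u,v)>N(h)-\delta\}.$$
It is positive for non-local $h$. With $\delta=\eps/4$, \eqref{eq:bump} forces $d(u,v)<2r$, so $L(h+\eps\varphi)<\infty$. Since non-locality is an open condition, we may thus assume that $0<L:=L(h)<\infty$.

Fix $\eps>0$ and $0<\alpha<1/6$. Choose $\delta\le\alpha\eps/2$ so small that $s_h(u,v)>N(h)-2\delta$ implies $d(u,v)>(1-\alpha)L$. Then choose $x,y$ with $s_h(x,y)>N(h)-\delta$ and $r=d(x,y)<(1+\alpha)L$. For $(u,v)$ as in \eqref{eq:bump},
$$\varphi(u)-\varphi(v)>(1-\alpha)^2L\ge(1-3\alpha)r.$$
Hence $\varphi(u)>r/2-3\alpha r$ and $\varphi(v)<-r/2+3\alpha r$. This gives $d(u,x)<6\alpha r$ and $d(v,y)<6\alpha r$, so $h+\eps\varphi\in O_{12\alpha}$. As $\eps$ and $\alpha$ can be arbitrarily small, $h\in\overline{O_\beta}$.

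By Baire's theorem, $\bigcap_nO_{1/n}$ is dense. Let $h$ belong to this set and let $s_h(u_n,v_n)\to N(h)$. From $h\in O_{1/2}$ we get $R>0$ such that eventually $R\le d(u_n,v_n)\le3R$. For $\beta\le1/2$, a pair $(x,y)$ witnessing $h\in O_\beta$ must then satisfy $d(x,y)\le6R$. So $(u_n)$ and $(v_n)$ are Cauchy sequences with distinct limits. Interlacing two such sequences of pairs shows that the limits are always the same.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{theo:main}
Let $M$ be a complete pointed metric space. The following assertions are equivalent:
\begin{enumerate}
\item $\SNA(M,\R)$ is dense in $\Lip(M)$.
\item $\SNA(M,Y)$ is dense in $\Lip(M,Y)$ for some Banach space $Y\neq\{0\}$.
\item $\SNA(M,Y)$ is dense in $\Lip(M,Y)$ for every Banach space $Y$.
\item The non-local functions are dense in $\Lip(M)$.
\item The functionals which strongly expose $B_{\F(M)}$ are dense in $\Lip(M)$.
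\item For every Lipschitz pseudometric $q$, the functions $h$ for which $(q,h)$ is not local are dense in $\Lip(M)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (3)$\Rightarrow$(2) and (6)$\Rightarrow$(4) are immediate.

(2)$\Rightarrow$(1). This is known \cite{cm}, and we recall the argument. Let $\|f\|=1$, $e\in S_Y$, and let $G\in\SNA(M,Y)$ satisfy $\|G-f\otimes e\|<\eps$. Choose $x\ne y$ and $y^*\in S_{Y^*}$ with $y^*(G(x)-G(y))=\|G\|\,d(x,y)$. Then $g:=y^*\circ G$ strongly attains its norm, $\|g\|>1-\eps$ and $\|g-y^*(e)f\|<\eps$. So $|y^*(e)|>1-2\eps$, and one of $\pm g$ is within $3\eps$ of $f$.

(1)$\Rightarrow$(6). Suppose that $(q,h)$ is local for all $h$ in the open ball $U$ with center $h_0$ and radius $\eps$. Define $\rho$ by \eqref{eq:rho}. Since
$$s_{\rho,h}(x,y)=s_{q,h}(x,y)+\frac1{1+d(x,y)},$$
for every $h\in U$ the pair $(\rho,h)$ is local, $N(\rho,h)=N(q,h)+1$, and this supremum is not attained.

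Take $\kappa$ and $V$ from Theorem \ref{theo:key}. Let $g\in V$ and let $h\in U$ be the corresponding function. By Theorem \ref{theo:key}(2) and Proposition \ref{prop:fragments}, applied to $(\rho,h)$, we have $\kappa N(\rho,h)\le\|g\|$. Now Theorem \ref{theo:key}(1) gives, for all $x\ne y$,
$$g(m_{x,y})\le\kappa\, s_{\rho,h}(x,y)<\kappa N(\rho,h)\le\|g\|.$$
So the nonempty open set $V$ does not meet $\SNA(M,\R)$.

(6)$\Rightarrow$(3). We use a rank-one perturbation, as in \cite{bou,ste}. Let $F\in\Lip(M,Y)$ and $\eps>0$. By Lemma \ref{lemma:nonlocal} there is $h$ with $\|h\|<\eps$ such that $s:=s_{q_F,h}$ has a strong maximum at some $(x_0,y_0)$. Comparing with $(y_0,x_0)$ shows that $h(x_0)\ge h(y_0)$. Choose $e\in S_Y$ with $F(x_0)-F(y_0)=q_F(x_0,y_0)\,e$, and put $G:=F+h\otimes e$. Then $\|G-F\|<\eps$ and
\begin{equation}\label{eq:G}
\frac{\|G(x)-G(y)\|}{d(x,y)}\le\max\{s(x,y),s(y,x)\}\le s(x_0,y_0),
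\end{equation}
with equalities at $(x_0,y_0)$. Hence $G\in\SNA(M,Y)$.

(4)$\Rightarrow$(1) and (5). By Lemma \ref{lemma:nonlocal} with $q=0$, the functions $h$ for which $s_{0,h}$ has a strong maximum are dense. Such an $h$ attains its norm at a molecule $m_0$. Moreover, for each $\eta>0$ there is $\delta>0$ such that every molecule $m$ with $h(m)>\|h\|-\delta$ is within $\eta$ of $m_0$. If $\mu$ is a convex combination of molecules and $h(\mu)>\|h\|-\eta\delta$, then the molecules with $h(m)\le\|h\|-\delta$ have total weight less than $\eta$. So $\|\mu-m_0\|\le3\eta$. Thus $h$ strongly exposes $m_0$.

(5)$\Rightarrow$(4). If a local function strongly exposed $\mu$, there would be molecules $m_{u_n,v_n}\to\mu$ with $d(u_n,v_n)\to0$. But \cite[Theorem 2.6]{jr} states that $\|\nu+m_{u_n,v_n}\|\to2$ for every $\nu\in S_{\F(M)}$ whenever $d(u_n,v_n)\to0$. Taking $\nu=-\mu$ gives a contradiction.
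\end{proof}

The following consequence extends both parts of Theorem \ref{theo:cgmr}.

\begin{corollary}\label{coro:main}
Let $M$ be complete and assume that $\SNA(M,\R)$ is dense. Then:
\begin{enumerate}
\item $\F(M)$ has property A, and $B_{\F(M)}$ is the closed convex hull of its strongly exposed points.
\item For every $Y$, the non-local maps form a dense open subset of $\Lip(M,Y)$. If $M$ is compact, this subset is contained in $\SNA(M,Y)$.
\end{enumerate}
Conversely, if $M$ is separable and $\F(M)$ has property A, then $\SNA(M,Y)$ is dense for every $Y$.
\end{corollary}

\begin{proof}
A map in $\SNA(M,Y)$ attains its norm as an operator on $\F(M)$. So (1) follows from assertions (3) and (5) of Theorem \ref{theo:main} and the Hahn--Banach theorem. The map $G$ in \eqref{eq:G} is not local, because $s$ has a strong maximum. Together with compactness for the last statement, this gives (2).

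For the converse we use the following result of \cite{jmr}. If a Banach space has property A and admits an equivalent locally uniformly rotund norm, then the functionals which strongly expose its unit ball are dense. Separable spaces admit such norms, so assertion (5) of Theorem \ref{theo:main} holds.
\end{proof}

\begin{remark}
Theorem \ref{theo:main} removes the range space from Godefroy's problem, but assertion (4) is still a condition on $\Lip(M)$. We do not obtain a description purely in terms of the distances of $M$. We also do not know whether separability is needed in the last part of Corollary \ref{coro:main}.
\end{remark}

\section{Directional norm attainment}\label{sect:direct}

In this section $M=X$ is a Banach space. For $g\in\Lip(X)$ and $v\in X$ put
$$g^\circ(v):=\sup\Big\{\frac{g(x+tv)-g(x)}t:\ x\in X,\ t>0\Big\}.$$
The function $g^\circ$ is sublinear and $\|g\|$-Lipschitz, and its supremum on $S_X$ is $\|g\|$. Hence $g\in\DA(X)$ if, and only if, $g^\circ$ attains its supremum on $S_X$. Note also that $(g+x^*)^\circ=g^\circ+x^*$ for $x^*\in X^*$.

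Theorem \ref{theo:key} allows us to replace Lipschitz perturbations by linear ones.

\begin{theorem}\label{theo:direct}
Let $X$ be a Banach space. The following assertions are equivalent:
\begin{enumerate}
\item $\DA(X)$ is dense in $\Lip(X)$.
\item For every continuous seminorm $p$ on $X$ and every $\eps>0$ there is $x^*\in X^*$ with $\|x^*\|<\eps$ such that $p+x^*$ attains its supremum on $S_X$.
\end{enumerate}
If they hold, then $X$ has property A.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). Apply Theorem \ref{theo:key} with $q(x,y)=p(x-y)$ and $h_0=0$. Choose $g\in V\cap\DA(X)$ and $u\in S_X$ with $g^\circ(u)=\|g\|$. Let $h$, with $\|h\|<\eps$, be the function associated with $g$.

Along a segment $\gamma(t)=x+tv$ with $v\in S_X$ we have $\rho_\gamma=p(v)+1$. Integrating Theorem \ref{theo:key}(2) along all such segments yields
$$\kappa\big(p(v)+1+h^\circ(v)\big)\le\|g\|\qquad(v\in S_X).$$
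Since $\omega(r)\le r$, Theorem \ref{theo:key}(1) yields
$$\|g\|=g^\circ(u)\le\kappa\big(p(u)+1+h^\circ(u)\big).$$
So $p+h^\circ$ attains its supremum on $S_X$ at $u$. By the Hahn--Banach theorem there is a linear functional $x^*\le h^\circ$ with $x^*(u)=h^\circ(u)$. Then $\|x^*\|\le\|h\|<\eps$, and $p+x^*$ also attains its supremum at $u$.

(2)$\Rightarrow$(1). Given $g\in\Lip(X)$ and $\eps>0$, apply (2) to the seminorm $p(v):=\max\{g^\circ(v),g^\circ(-v)\}$. We obtain $x^*$ and a maximizer $u\in S_X$. Replacing $(u,x^*)$ by $(-u,-x^*)$ if necessary, we may assume that $p(u)=g^\circ(u)$. Then $(g+x^*)^\circ\le p+x^*$, with equality at $u$. Hence $g+x^*\in\DA(X)$.

Finally, assume (2) and let $T:X\to Y$ be an operator. Take $x^*$ and a maximizer $u$ for the seminorm $p(v)=\|Tv\|$. Comparing with $-u$ gives $x^*(u)\ge0$. If $e\in S_Y$ satisfies $Tu=\|Tu\|e$, then $T+x^*\otimes e$ attains its norm at $u$, exactly as in \eqref{eq:G}.
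\end{proof}

\begin{example}
By \cite[Theorem 2]{lin}, the unit ball of a separable space with property A is the closed convex hull of its strongly exposed points. The unit balls of $c_0$, $L_1[0,1]$ and $C[0,1]$ have no such points. So $\DA(X)$ is not dense for any of these spaces. The same holds for every separable space with the Daugavet property, since all slices of its unit ball have diameter two.
\end{example}

We finish with a counterpart, for real Lipschitz functions, of the theorem of Bourgain and Huff on norm attaining operators.

\begin{corollary}
A Banach space $X$ has the Radon--Nikod\'ym property if, and only if, $\DA(X)$ is dense for every equivalent norm on $X$.
\end{corollary}

\begin{proof}
Assume that $X$ has the Radon--Nikod\'ym property and fix an equivalent norm. Stegall's variational principle \cite{ste} states that a bounded upper semicontinuous function on $B_X$ attains its supremum after adding a suitable functional of arbitrarily small norm. For a positively homogeneous function of the form $p+x^*$, whose supremum on $S_X$ is nonnegative, the supremum is then also attained on $S_X$. So assertion (2) of Theorem \ref{theo:direct} holds.

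Conversely, if $\DA(X)$ is dense for every equivalent norm, then $X$ has property A in every equivalent norm by Theorem \ref{theo:direct}. By \cite{bou,huff}, this implies the Radon--Nikod\'ym property.
\end{proof}

\end{document}
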